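# Global stability of network congestion control with heterogeneous delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Congestion controllers are nonlinear feedback systems, coupled through a routing matrix and subject to round-trip delays that differ from route to route. Their linearizations are stable under decentralized conditions on gains and delays, with the constant π/2. We show that for the dual algorithm the same condition, with the slopes of the demand functions replaced by their Lipschitz constants, gives global asymptotic stability in every network. The constant cannot be improved for any routing matrix. The proof centers the Bregman function of the network energy at all past states and averages over the lag with a power-law weight. We also prove global convergence, with smaller absolute constants, for the scalable controller of Paganini, Doyle and Low and for the primal algorithm of Kelly, Maulloo and Tan.

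## 1 Introduction

In a communication network, links signal congestion through prices and sources adjust their rates to the prices on their routes. Without delays this interaction is a gradient flow, and it converges from every initial condition [1, 2]. With delays, every link and source acts on data of a different age. A basic question is whether local tuning rules, which use no knowledge of the rest of the network, still guarantee convergence after large disturbances.

### 1.1 Literature review

The linearized problem is well understood [3]. Johari and Tan [4] conjectured a decentralized stability condition for the primal algorithm with heterogeneous delays. Its continuous-time form was proved by Massoulié [5] with the constant 1 and by Vinnicombe [6] with the constant π/2. Paganini, Doyle and Low [7] obtained the counterpart for the dual algorithm. They also designed demand functions for which local stability holds for all topologies, capacities and delays.

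Global results are more restricted. A single link is treated in [8, 9, 10]. The closest work to ours is that of Peet and Lall [10], who use integral quadratic constraints to reach π/2 for one link and one source. For general networks, there are sufficient conditions based on Lyapunov–Krasovskii functionals [11, 12] and on small-gain arguments [13]. The delay-independent conditions of [14, 15] restrict the steepness of the price functions relative to the utilities. To our knowledge, the sharp global delay margin for general networks has remained open, as has global stability of the controller of [7] with a network-independent gain.

### 1.2 Main contribution

We prove three results for arbitrary topologies and constant heterogeneous delays.

* The dual algorithm with Lipschitz demands is globally asymptotically stable under the π/2 condition, and π/2 is sharp (Theorem 1).
* The scalable controller of [7] is globally asymptotically stable for every gain α < 1/2, whatever the capacities and peak rates (Theorem 2).
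* The primal algorithm converges globally under a Lipschitz version of Massoulié's condition (Theorem 3).

The constants in the last two results are not claimed to be optimal.

A similar energy function appears in the analysis of DC microgrids by De Persis, Weitenberg and Dörfler [16]. They write a constrained network as a weighted gradient flow of a Bregman-shifted energy, in such a way that the algebraic constraints drop out of the energy balance. Their shift is centered at an equilibrium. We also center ours at the state $h$ time units in the past, for every $h>0$. Weighting the lags by a power law favors no time scale, so one weight serves all round-trip times.

In the frequency domain, such averages are O'Shea–Zames–Falb multipliers [17, 18], whose relation to convexity inequalities is known [19]. The phase of our multiplier is that of the tangent line in Vinnicombe's linear argument [6]. The new step is a choice of multipliers that loses nothing with respect to that argument.

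### 1.3 Paper organization

Sections 2 and 3 describe the network and the dual controller. Section 4 contains the analysis, first for Lipschitz demands and then for scalable ones. Section 5 treats the primal algorithm, and Section 6 concludes.

### 1.4 Notation

We write $[v]$ for the diagonal matrix with diagonal $v$, $j$ for the imaginary unit, and $\hat f(\omega)=\int f(t)e^{-j\omega t}dt$. Integrals in $t$ or $\omega$ without limits are over $\mathbb R$. The symbol $O(1)$ denotes a quantity bounded independently of the time horizon $S$.

## 2 Network with delays

There are finitely many links $l$ and routes $r$. Set $R_{lr}=1$ if route $r$ uses link $l$, and $R_{lr}=0$ otherwise. No row or column of $R$ is zero, and $\ell_r=\sum_lR_{lr}$ is the length of route $r$.

The forward and backward delays $\tau^f_{lr},\tau^b_{lr}\ge0$ add up to the round-trip time:
$$\tau^f_{lr}+\tau^b_{lr}=T_r>0\qquad\text{whenever }R_{lr}=1 .$$
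Put $T=\max_rT_r$. The source rates $x_r$ and link prices $p_l$ determine the link loads and route prices
$$y_l(t)=\sum_rR_{lr}\,x_r(t-\tau^f_{lr}),\qquad q_r(t)=\sum_lR_{lr}\,p_l(t-\tau^b_{lr}).\tag{1}$$

## 3 Dual congestion controllers

Link $l$ has capacity $c_l>0$ and gain $\gamma_l>0$. The dual algorithm [2, 7] is
$$x_r=D_r(q_r),\qquad \dot p_l=\gamma_l\,(y_l-c_l+\sigma_l),\qquad p_l\ge0,\quad\sigma_l\ge0,\quad\sigma_lp_l=0 .\tag{2}$$
The algebraic variable $\sigma_l$ keeps the price nonnegative.

**Assumption 1.** Each demand $D_r:[0,\infty)\to[0,\infty)$ is nonincreasing and $L_r$-Lipschitz, with $L_r>0$. Moreover, $\sum_rR_{lr}D_r(\infty)<c_l$ for every $l$.

Reflection at zero is a Lipschitz map in the uniform norm. Picard iteration therefore gives a unique solution for each continuous nonnegative price history on $[-2T,0]$. Solutions depend continuously on the history, and locally uniform limits of solutions are solutions. Since $0\le x_r\le D_r(0)$, all solutions have a common Lipschitz constant $\Lambda$ on $[0,\infty)$. Also, $\sigma_l\dot p_l=0$ almost everywhere.

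Let $\mathcal E$ be the set of constant solutions $p$. We call $\mathcal E$ *globally asymptotically stable* if the following two properties hold.

* Every solution approaches $\mathcal E$.
* If the history is sufficiently close to a point of $\mathcal E$, then every later segment of length $2T$ is as close as prescribed to a point of $\mathcal E$.

## 4 Dual algorithm with Lipschitz demands

### 4.1 Steady-state characterization

Define the convex functions
$$\Phi_r(q)=-\int_0^qD_r(\xi)\,d\xi,\qquad W(p)=c^Tp+\sum_r\Phi_r\big((R^Tp)_r\big).$$
The Bregman function of $\Phi_r$ satisfies
$$\mathcal B_r(q',q):=\int_q^{q'}\big(\Phi_r'(\xi)-\Phi_r'(q)\big)d\xi\ \ge\ \frac{\big(\Phi_r'(q')-\Phi_r'(q)\big)^2}{2L_r},\tag{3}$$
because $\Phi_r'$ is monotone and $L_r$-Lipschitz.

**Lemma 1 (Equilibria).** *The set $\mathcal E$ is the set of minimizers of $W$ on the nonnegative orthant. It is nonempty and compact, and all its points give the same rate vector $\bar x$.*

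**Proof.** The equilibrium equations read $\nabla W(p)=\sigma\ge0$ and $\sigma^Tp=0$, which are the optimality conditions. By Assumption 1, $W$ is coercive on the orthant. For an equilibrium $\bar p$ with slack $\bar\sigma$, the shifted energy is
$$\mathcal M(p):=W(p)-W(\bar p)=\sum_r\mathcal B_r\big((R^Tp)_r,(R^T\bar p)_r\big)+\bar\sigma^Tp .$$
If $p\in\mathcal E$, every term on the right vanishes, and (3) shows that the rates agree. ∎

**Lemma 2 (Limit points).** *Let $p$ be a bounded solution such that $q(t+h)-q(t)\to0$ as $t\to\infty$, for every $h>0$. Then $p(t)$ approaches $\mathcal E$ and $x(t)\to\bar x$.*

**Proof.** Let $t_k\to\infty$. A subsequence of $p(t_k+\cdot)$ converges locally uniformly to a bounded solution defined on $\mathbb R$. Along this solution $q$, and hence $y$, is constant. Boundedness excludes $y_l>c_l$. If $y_l=c_l$, then $p_l$ is constant. If $y_l<c_l$, boundedness in backward time forces $p_l\equiv0$. Thus every such limit is an equilibrium. ∎

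### 4.2 A Lyapunov function and its lagged shifts

Fix the constants
$$\varphi=\arctan\frac\pi2,\qquad a=\frac{2\varphi}\pi=0.6390\ldots,\qquad\lambda=2(\sin\varphi-\cos\varphi)=0.6130\ldots$$
For $\varepsilon>0$, define a measure on the lags $h>0$ and an operator by
$$\mu(dh)=\frac a{\Gamma(1-a)}\,\frac{e^{-\varepsilon h}}{h^{1+a}}\,dh,\qquad(\mathcal Kz)(t)=\int_0^\infty\big(z(t)-z(t-h)\big)\mu(dh).$$
The moments $\mu_1=\int h\,d\mu$ and $\mu_2=\int h^2d\mu$ are finite. The symbol of $\mathcal K$ is
$$K(\omega)=\int_0^\infty(1-e^{-j\omega h})\,\mu(dh)=(\varepsilon+j\omega)^a-\varepsilon^a .$$

A *test path* is a Lipschitz function $\tilde p$ from $\mathbb R$ to the nonnegative orthant whose derivative has compact support. For such a path, $\mathcal K\tilde p$ is the convolution of $\dot{\tilde p}$ with the integrable kernel $\mu([h,\infty))$. Hence $\mathcal K\tilde p\in L^1\cap L^2$. Set
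$$u_r(t)=\sum_lR_{lr}\tilde p_l(t+\tau^f_{lr}),\qquad g_r=\Phi_r'(u_r),$$
$$\tilde\sigma_l(t)=\gamma_l^{-1}\dot{\tilde p}_l(t)+c_l+\sum_rR_{lr}\,g_r(t-\tau^f_{lr}-T_r).$$
If $\tilde p$ agrees with a solution on $[0,S]$, then $\tilde\sigma=\sigma$ almost everywhere on $[2T,S]$, by (1) and (2). The accumulated Bregman function at lag $h$ is
$$\beta_r(h)=\int\mathcal B_r\big(u_r(t-h),u_r(t)\big)\,dt .$$

**Lemma 3 (Energy balance).** *Every test path satisfies*
$$\int\tilde\sigma^T\mathcal K\tilde p\,dt=\mu_1\big(\mathcal M(\tilde p(\infty))-\mathcal M(\tilde p(-\infty))\big)+Q,\tag{4}$$
*where*
$$Q=\sum_l\frac1{\gamma_l}\int\dot{\tilde p}_l\,\mathcal K\tilde p_l\,dt+\sum_r\int\big(g_r(t-T_r)-g_r(t)\big)\mathcal Ku_r(t)\,dt+\sum_r\int\beta_r\,d\mu .$$

**Proof.** Insert the definition of $\tilde\sigma$. The capacities contribute $\mu_1c^T(\tilde p(\infty)-\tilde p(-\infty))$. After shifting time by $\tau^f_{lr}$ in each summand, the terms containing $g$ contribute $\sum_r\int g_r(t-T_r)\mathcal Ku_r(t)\,dt$. By the definition of $\mathcal B_r$,
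$$g_r(t)\big(u_r(t)-u_r(t-h)\big)=\Phi_r(u_r(t))-\Phi_r(u_r(t-h))+\mathcal B_r\big(u_r(t-h),u_r(t)\big).$$
Integration in $t$ and $h$ gives
$$\int g_r\,\mathcal Ku_r\,dt=\mu_1\big(\Phi_r(u_r(\infty))-\Phi_r(u_r(-\infty))\big)+\int\beta_r\,d\mu .$$
Adding and subtracting this integral proves (4). ∎

The second sum in $Q$ is the effect of the delays and has no sign. We show next that the other two sums dominate it.

### 4.3 A frequency inequality

For $\nu>0$ and $\varepsilon\ge0$, put
$$m_\varepsilon(\nu)=(\varepsilon+j\nu)^a-\varepsilon^a,\qquad n_\varepsilon(\nu)=m_\varepsilon(\nu)+\frac{\lambda\nu^2}{1+j\nu}.$$

**Lemma 4 (Power-law weight).** *For all $\nu>0$,*
$$\big|m_0e^{j\pi\nu/2}-n_0\big|^2\le4\nu\,\operatorname{Im}m_0\,\operatorname{Re}n_0 .$$

**Proof.** Write $s=\sin\varphi=0.8435\ldots$ and $k=\cos\varphi=2s/\pi=0.5370\ldots$ Set
$$N=e^{j\varphi}+\frac{\lambda\nu^{2-a}}{1+j\nu},\qquad Z=e^{j(\varphi+\pi\nu/2)} .$$
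Since $m_0=\nu^ae^{j\varphi}$, the claim is
$$|N-Z|^2\le4s\nu\operatorname{Re}N.\tag{5}$$

*The range $\nu\le3/2$.* Expanding the square shows that (5) is equivalent to $|H|^2\le4s\nu F$, where
$$H=N-Z-2s\nu,\qquad F=s\nu+\operatorname{Re}Z .$$
The choice of $\lambda$ gives
$$H=e^{j\varphi}\big(1-\nu+j\nu-e^{j\pi\nu/2}\big)+\lambda\nu\,\frac{(\nu^{1-a}-1)+j(\nu^{1-a}-\nu)}{(1+j\nu)(1+j)} .$$
Let $d=|1-\nu|$. The first bracket is the error of linear interpolation of $e^{j\pi\nu/2}$ at the nodes $0$ and $1$, so its modulus is at most $\pi^2\nu d/8$. The numerator of the fraction has modulus at most $d$, because $\nu^{1-a}$ lies between $1$ and $\nu$. Therefore
$$|H|\le\nu d\Big(\frac{\pi^2}8+\frac\lambda{\sqrt{2(1+\nu^2)}}\Big).$$
With $\xi=\pi(\nu-1)/2$ we also have
$$F=s(1-\cos\xi)+k(\xi-\sin\xi).$$

For $\nu\le1$, Taylor's inequalities give $F\ge d^2(1.04-0.22d^2-0.35d)\ge\nu d^2$. Hence
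$$|H|^2\le2.8\,\nu^2d^2\le4s\nu F .$$
For $1\le\nu\le3/2$,
$$\frac{|H|^2}\nu\le d^2\Big(\frac{\pi^2}8\sqrt{\frac32}+\frac\lambda2\Big)^2\le3.31\,d^2,\qquad 4sF\ge\frac{\pi^2s^2}2\Big(1-\frac{\pi^2}{192}\Big)d^2\ge3.33\,d^2 .$$

*The range $3/2\le\nu\le8$.* We have
$$|N|^2-1=\frac{\lambda\nu^{2-a}}{1+\nu^2}\big(\lambda\nu^{2-a}-2s\nu+2k\big).$$
The bracket is convex in $\nu$. It vanishes at $\nu=1$ and is negative at $\nu=8$. Thus $|N|\le1$, and the left side of (5) is at most $4$. The right side is at least $4s(3k/2+9\lambda/13)>4$.

*The range $\nu\ge8$.* Here $|N-Z|\le2+\lambda\nu^{1-a}\le1.33\sqrt\nu$, whereas $4s\nu\operatorname{Re}N\ge4sk\nu\ge1.81\,\nu$. ∎

For $\varepsilon=0$ the moments of $\mu$ are infinite. The next lemma shows that the exponential cutoff costs arbitrarily little.

**Lemma 5 (Tempered weight).** *For each $\delta>0$ there is $\varepsilon_0>0$ such that*
$$\big|m_\varepsilon e^{j\pi\nu/2}-n_\varepsilon\big|^2\le4(1+\delta)\,\nu\,\operatorname{Im}m_\varepsilon\,\operatorname{Re}n_\varepsilon$$
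*for all $\nu>0$ and $0<\varepsilon\le\varepsilon_0$.*

**Proof.** Write $m_\varepsilon=\int_0^\nu ja(\varepsilon+j\xi)^{a-1}d\xi$, and let $I$ be the integral of the modulus of the integrand. The argument of the integrand is $\pi/2-(1-a)\arctan(\xi/\varepsilon)\in[\varphi,\pi/2]$. Consequently, for an absolute constant $C_1>0$,
$$|m_\varepsilon|\le I,\qquad\operatorname{Im}m_\varepsilon\ge I\sin\varphi,\qquad\operatorname{Re}m_\varepsilon\ge C_1I\min(1,\nu/\varepsilon).$$
For the last bound, note that $\operatorname{Re}m_\varepsilon/I$ is a positive continuous function of $\nu/\varepsilon$. It is asymptotic to $(1-a)\nu/(2\varepsilon)$ at zero and tends to $\cos\varphi$ at infinity.

If $\nu,\varepsilon\le1$, then $I\ge a\nu/\sqrt2$. The left side of the claim is then at most
$$(\pi\nu I/2+\lambda\nu^2)^2\le C_2\nu^2I^2 .$$
The right side is at least $4C_1\sin\varphi\;\nu^2I^2/\max(\nu,\varepsilon)$. So the claim holds whenever $\max(\nu,\varepsilon)\le\nu_0$, for an absolute constant $\nu_0>0$.

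On $\nu\ge\nu_0$ we have $m_\varepsilon=m_0+o(\nu^a)$ uniformly as $\varepsilon\to0$. The square root of the left side therefore differs from its value at $\varepsilon=0$ by $o(\nu^a)$. Since $\operatorname{Im}m_0$ and $\operatorname{Re}n_0$ are at least $\nu^a\cos\varphi$, the right side changes by a factor $1+o(1)$, and its square root is at least a constant multiple of $\nu^a$. Lemma 4 now gives the claim. ∎

Define the loop gain
$$\rho=\lambda_{\max}\big([\gamma]^{1/2}R\,\operatorname{diag}(L_rT_r)\,R^T[\gamma]^{1/2}\big).$$

**Lemma 6 (Dissipation).** *If $\rho<\pi/2$, then $\varepsilon>0$ can be chosen so that, for each $h>0$, there is $\kappa_h>0$ with*
$$Q\ge\kappa_h\int|\tilde p(t+h)-\tilde p(t)|^2dt$$
*for all test paths.*

**Proof.** Choose $\delta>0$ with $2(1+\delta)\rho<\pi$. Put $\theta_r=2T_r/\pi$, and take $\varepsilon$ with $\varepsilon\theta_r\le\varepsilon_0$ for all $r$. Define
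$$\Delta_r(\omega)=\theta_r^{-a}\frac{\lambda(\theta_r\omega)^2}{1+j\theta_r\omega}=\int_0^\infty(1-e^{-j\omega h}-j\omega h)\,\mu^{(r)}(dh),$$
where $\mu^{(r)}(dh)=\lambda\theta_r^{-a-1}e^{-h/\theta_r}dh$. Let $N_r=K+\Delta_r$. Since $K(\omega)=\theta_r^{-a}m_{\varepsilon\theta_r}(\theta_r\omega)$, Lemma 5 and conjugate symmetry give
$$\big|Ke^{j\omega T_r}-N_r\big|^2\le4(1+\delta)\,\theta_r\,\omega\operatorname{Im}K\,\operatorname{Re}N_r\qquad(\omega\ne0).\tag{6}$$

Let $P_l$, $U_r$, $G_r$ be the Fourier transforms of $\dot{\tilde p}_l$, $\dot u_r$, $\dot g_r$, each divided by $j\omega$. All symbols multiplying their products below are $O(\omega^2)$, so the integrals converge.

The Bregman function is a bilinear form in the derivatives:
$$\mathcal B_r\big(u_r(t-h),u_r(t)\big)=\iint_{t-h<\xi<\xi'<t}\dot u_r(\xi)\,\dot g_r(\xi')\,d\xi\,d\xi' .$$
Parseval's identity and (3) therefore yield
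$$2\pi\beta_r(h)=\int\operatorname{Re}\big((1-e^{-j\omega h}-j\omega h)\,U_r\overline{G_r}\big)d\omega\ \ge\ \frac1{L_r}\int(1-\cos\omega h)\,|G_r|^2d\omega .$$
Integrating against $\mu$ and against $\mu^{(r)}$ gives, respectively,
$$2\pi\int\beta_r\,d\mu\ge\int\frac{\operatorname{Re}K}{L_r}|G_r|^2d\omega,\qquad0\ge\int\Big(\frac{\operatorname{Re}\Delta_r}{L_r}|G_r|^2-\operatorname{Re}(\Delta_rU_r\overline{G_r})\Big)d\omega .$$
Together with Parseval's identity for the first two sums in $Q$, these inequalities imply
$$2\pi Q\ge\int\Big\{\omega\operatorname{Im}K\sum_l\frac{|P_l|^2}{\gamma_l}+\sum_r\Big(\operatorname{Re}\big((Ke^{j\omega T_r}-N_r)U_r\overline{G_r}\big)+\frac{\operatorname{Re}N_r}{L_r}|G_r|^2\Big)\Big\}d\omega .$$

Minimize the $r$th summand over $G_r$ and apply (6). That summand is at least $-(1+\delta)\theta_rL_r\,\omega\operatorname{Im}K\,|U_r|^2$. Since $|U_r|\le\sum_lR_{lr}|P_l|$, we also have
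$$\sum_rL_rT_r|U_r|^2\le\rho\sum_l\frac{|P_l|^2}{\gamma_l} .$$
Hence
$$2\pi Q\ge\Big(1-\frac{2(1+\delta)\rho}\pi\Big)\int\omega\operatorname{Im}K\sum_l\frac{|P_l|^2}{\gamma_l}\,d\omega .$$
Finally, $\omega\operatorname{Im}K$ is positive for $\omega\neq0$. It is of order $\omega^2$ at zero and of order $|\omega|^{1+a}$ at infinity. It thus dominates a positive multiple of $|e^{j\omega h}-1|^2$. ∎

### 4.4 Convergence of solutions

**Theorem 1 (Main result).** *Let Assumption 1 hold and let $\rho<\pi/2$. Then $\mathcal E$ is globally asymptotically stable for (1)–(2), and $x(t)\to\bar x$ along every solution. In particular, this holds if*
$$\gamma_l\sum_rR_{lr}\,\ell_rL_rT_r<\frac\pi2\qquad\text{for every link }l.\tag{7}$$

**Proof.** The left sides of (7) are the row sums of a nonnegative matrix similar to the one defining $\rho$. So (7) implies $\rho<\pi/2$.

*Boundedness of solutions.* Fix $S>2T$. Let $\tilde p$ equal the solution on $[0,S]$, extended by $p(0)$ to the left and by $p(S)$ to the right. For $t\le0$ we have $\mathcal K\tilde p=0$. On $[2T,S]$, complementarity gives
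$$\tilde\sigma^T\mathcal K\tilde p=-\int_0^\infty\sigma(t)^T\tilde p(t-h)\,\mu(dh)\le0 .$$
Elsewhere $|\tilde\sigma|\le C$, where $C$ depends only on the network. Lemmas 3 and 6 imply, for $S>h$,
$$\mu_1\mathcal M(p(S))+\kappa_h\int_0^{S-h}|p(t+h)-p(t)|^2dt\le\mu_1\mathcal M(p(0))+C(E_0+E_S),\tag{8}$$
where $E_0=\int_0^{2T}|\mathcal K\tilde p|\,dt\le2T\Lambda\mu_1$ does not depend on $S$, and
$$E_S=\int_S^\infty|\mathcal K\tilde p|\,dt\le\int_0^\infty\!\!\int_0^h|\tilde p(S)-\tilde p(S-\xi)|\,d\xi\,\mu(dh)\le\frac{\Lambda\mu_2}2 .\tag{9}$$
Since $\mathcal M$ is coercive, $p$ is bounded.

*Convergence.* By (8), the Lipschitz function $p(\cdot+h)-p(\cdot)$ is square integrable on $[0,\infty)$. It therefore tends to zero, and Lemma 2 applies.

*Stability.* For each solution, (9) and dominated convergence now give $E_S\to0$ as $S\to\infty$. Hence
$$\kappa_h\int_0^\infty|p(t+h)-p(t)|^2dt\le\mu_1\mathcal M(p(0))+CE_0 .$$
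Consider a sequence of histories converging to a point of $\mathcal E$. The right side tends to zero, by continuous dependence and dominated convergence. The common Lipschitz bound then gives $\sup_{t\ge0}|p(t+h)-p(t)|\to0$, locally uniformly in $h$. By (9), $\sup_SE_S\to0$, and by (8), $\sup_S\mathcal M(p(S))\to0$. As $\mathcal E$ is compact, stability follows. ∎

**Example 1 (Sharpness in every topology).** Take any $R$, $\gamma$, $L$ and a common round-trip time $T$ such that $\rho=\pi/2$. Choose
$$\tau^f_{lr}=0,\qquad D_r(q)=L_r\max(2\ell_r-q,0),\qquad c_l=\sum_rR_{lr}L_r\ell_r .$$
Let $e$ be an eigenvector of $[\gamma]R[L]R^T$ for the eigenvalue $\pi/(2T)$. For small $\zeta>0$, the prices $p_l(t)=1+\zeta e_l\cos(\pi t/2T)$ solve (1)–(2), and the rates do not converge. The same construction, with flatter demands, covers $\rho>\pi/2$.

### 4.5 The case of scalable demands

The controller of [7] uses $\gamma_l=1/c_l$ and
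$$D_r(q)=x_r^{\max}\exp\Big(-\frac{\alpha q}{\ell_rT_r}\Big),$$
where we take the route length as the bound on the number of bottlenecks. For this controller, condition (7) deteriorates as the peak rates $x_r^{\max}$ grow. The next result does not involve them.

**Theorem 2 (Scalable global stability).** *Let Assumption 1 hold, with $\gamma_l=1/c_l$ and $D_r>0$. Suppose that each $\ln D_r$ is Lipschitz with constant $\alpha/(\ell_rT_r)$, where $0<\alpha<1/2$. Then $\mathcal E$ is globally asymptotically stable and $x(t)\to\bar x$.*

**Proof.** *Energy balance.* Put
$$X_r(t)=x_r(t+T_r),\qquad\eta_r(t)=\frac{\dot q_r(t+T_r)}{\ell_r}=\frac1{\ell_r}\sum_lR_{lr}\,\dot p_l(t+\tau^f_{lr}).$$
Almost everywhere, either $y_l=c_l(1+\dot p_l)$ or $\dot p_l=0$. In both cases
$$\dot p_l>-1,\qquad c_l\dot p_l=y_l\frac{\dot p_l}{1+\dot p_l} .$$
Sum over the links, shift time by the forward delays, and use the concavity of $v\mapsto v/(1+v)$ on each route. Since $\frac d{dt}\Phi_r(q_r(t+T_r))=-\ell_rX_r\eta_r$, we obtain
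$$W(p(S))\le\sum_r\ell_r\int_0^S\Big(\frac{x_r\eta_r}{1+\eta_r}-X_r\eta_r\Big)dt+O(1).\tag{10}$$
The shifts cost $O(1)$ because each shifted summand is bounded by $c_l|\dot p_l|$.

*Estimate on one route.* Drop the index $r$, and write $T$ for $T_r$. Set
$$\psi(\eta)=\frac{\eta^2}{2+|\eta|},\qquad m=\max(x,X),\qquad A=\frac{2(x-X)^2}{m+|x-X|}.$$
We first claim that
$$\frac{x\eta}{1+\eta}-X\eta+X\psi(\eta)\le A.\tag{11}$$
Let $z=X/x$. Then $z\le e^\alpha<4$, because $\eta>-1$. With $\xi=\eta/(2+\eta)\in(-1,1)$, the left side of (11) divided by $x$ is at most
$$\frac{2\xi}{1+\xi}-2z\xi=2+2z-\frac2{1+\xi}-2z(1+\xi)\le2(1-\sqrt z)^2 .$$
For $1/4\le z\le4$ this is at most $A/x$, since $\max(1,z)+|1-z|\le(1+\sqrt z)^2$. For $z\le1/4$ the expression increases in $\xi$, so it is at most $1-2z\le2(1-z)^2/(2-z)=A/x$. This proves (11).

Now fix $t\ge T$. On $[t-T,t]$, let $Y=\min(X,m(t))$, and denote averages over this interval by $\langle\cdot\rangle$. The function $Y$ runs from $x(t)$ to $X(t)$, and $|\dot Y|\le\alpha Y|\eta|/T$. Hence $b:=\langle Y|\eta|\rangle\ge|x(t)-X(t)|/\alpha$. By Cauchy–Schwarz,
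$$\langle X\psi(\eta)\rangle\ge\frac{b^2}{2m(t)+b}\ge\frac{A(t)}{2\alpha}.$$

*Convergence.* Integrating the last inequality and using (10) and (11) gives
$$W(p(S))+(1-2\alpha)\sum_r\ell_r\int_0^SX_r\psi(\eta_r)\,dt\le O(1).$$
Thus $p$ is bounded, and each $X_r$ is bounded away from zero. Since $\eta_r$ is bounded, it is square integrable. Lemma 2 gives convergence.

*Stability.* Replace $D_r$ by $\min(D_r,2\bar x_r)$. This changes neither $\mathcal E$ nor the dynamics near it. The new Lipschitz constants are at most $2\alpha\bar x_r/(\ell_rT_r)$, so the left side of (7) is at most $2\alpha<\pi/2$. Theorem 1 gives stability. ∎

## 5 The primal algorithm

In the primal algorithm [1, 4] the sources are dynamic and the links are static. Together with (1), it reads
$$\dot x_r(t)=\kappa_r\big[w_r-x_r(t-T_r)\,q_r(t)\big]^+_{x_r},\qquad p_l=f_l(y_l).\tag{12}$$
Here $\kappa_r,w_r>0$, and the bracket is replaced by zero when it is negative and $x_r=0$. The product of rate and price plays the role of the injected power in [16].

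**Theorem 3 (Primal global convergence).** *Let each $f_l\ge0$ be locally Lipschitz and nondecreasing, and let $y\mapsto yf_l(y)$ be $b_l$-Lipschitz, with $b_l>0$. Assume that (12) has an equilibrium $\bar x>0$, and set $B_r=\sum_lR_{lr}b_l$. If*
$$\kappa_rT_rB_r<1\qquad\text{for every }r,$$
*then every solution with a continuous nonnegative history converges to $\bar x$.*

**Proof.** *Boundedness.* We have $\dot x_r\le\kappa_rw_r$ and $q_r(t)\ge\sum_lR_{lr}f_l(x_r(t-T_r))$. Some $f_l$ on each route is not identically zero, because an equilibrium exists. Thus, for $t\ge T_r$, the rate $x_r$ decreases whenever it is large enough.

*Links.* Let $\bar y=R\bar x$ and $z_r=x_r/\bar x_r-1$. For the routes through link $l$, define
$$z^l_r(t)=z_r(t-\tau^f_{lr}),\qquad e^l_r(t)=x_r(t-\tau^f_{lr})f_l(y_l(t))-\bar x_rf_l(\bar y_l).$$
Let $s_l\ge0$ be the slope of the chord of $f_l$ between $\bar y_l$ and $y_l$, with $s_l=0$ if they coincide. Restricting $\bar x$ to these routes, we have
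$$e^l=H_lz^l,\qquad H_l=f_l(y_l)[\bar x]+s_l\bar x\bar x^T,$$
and
$$0\preceq H_l\preceq\big(f_l(y_l)+s_l\bar y_l\big)[\bar x]\preceq b_l[\bar x].$$
It follows that $(z^l)^Te^l\ge\sum_r(e_r^l)^2/(b_l\bar x_r)$. Now put
$$e_r(t)=x_r(t)\,q_r(t+T_r)-w_r=\sum_lR_{lr}\,e^l_r(t+\tau^f_{lr}).$$
Shifting time and applying Cauchy–Schwarz on each route gives
$$\sum_r\int_0^Sz_re_r\,dt\ge\sum_r\frac1{B_r\bar x_r}\int_0^Se_r^2\,dt-O(1).$$

*Sources.* Whether or not the projection is active,
$$\frac d{dt}\,\frac{\bar x_r}{2\kappa_r}z_r(t+T_r)^2\le-z_r(t+T_r)\,e_r(t).$$
For $t\ge T_r$ we also have $|z_r(t+T_r)-z_r(t)|\le(\kappa_r/\bar x_r)\int_{t-T_r}^t|e_r|$. Therefore
$$\int_0^Sz_re_r\,dt\le\frac{\kappa_rT_r}{\bar x_r}\int_0^Se_r^2\,dt+O(1).$$

*Convergence.* The two integral estimates show that each $e_r$ is square integrable. It is uniformly continuous, so it tends to zero. Consequently $\dot x\to0$, and every limit point of $x$ is a positive critical point of the strictly convex energy
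$$\sum_l\int_0^{(Rx)_l}f_l(y)\,dy-\sum_rw_r\ln x_r .$$
The only such point is $\bar x$. ∎

## 6 Conclusions

For the dual algorithm with Lipschitz demands, the worst-case global delay margin equals the linear one in every topology. The proof uses one energy function, shifted to all past states with a weight that suits every round-trip time.

For the scalable controller and the primal algorithm, we obtained the network-independent constants $1/2$ and $1$. Whether these can be raised to $\pi/2$ is not settled here. For the scalable controller, the case of one link and one source is, away from zero price, Wright's equation, whose sharp threshold was established with computer assistance [20].

## References

1. F. P. Kelly, A. K. Maulloo, D. K. H. Tan. Rate control for communication networks: shadow prices, proportional fairness and stability. *J. Oper. Res. Soc.*, 1998.
2. S. H. Low, D. E. Lapsley. Optimization flow control I: basic algorithm and convergence. *IEEE/ACM Trans. Netw.*, 1999.
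3. R. Srikant. *The Mathematics of Internet Congestion Control*. Birkhäuser, 2004.
4. R. Johari, D. K. H. Tan. End-to-end congestion control for the Internet: delays and stability. *IEEE/ACM Trans. Netw.*, 2001.
5. L. Massoulié. Stability of distributed congestion control with heterogeneous feedback delays. *IEEE Trans. Autom. Control*, 2002.
6. G. Vinnicombe. On the stability of end-to-end congestion control for the Internet. Technical report, University of Cambridge, 2000.
7. F. Paganini, J. Doyle, S. Low. Scalable laws for stable network congestion control. *IEEE CDC*, 2001.
8. Z. Wang, F. Paganini. Global stability with time-delay in network congestion control. *IEEE CDC*, 2002.
9. S. Deb, R. Srikant. Global stability of congestion controllers for the Internet. *IEEE Trans. Autom. Control*, 2003.
10. M. Peet, S. Lall. Global stability analysis of a nonlinear model of Internet congestion control with delay. *IEEE Trans. Autom. Control*, 2007.
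11. A. Papachristodoulou. Global stability analysis of a TCP/AQM protocol for arbitrary networks with delay. *IEEE CDC*, 2004.
12. A. Papachristodoulou, A. Jadbabaie. Delay robustness of nonlinear Internet congestion control schemes. *IEEE Trans. Autom. Control*, 2010.
13. X. Fan, M. Arcak, J. T. Wen. Robustness of network flow control against disturbances and time-delay. *Syst. Control Lett.*, 2004.
14. L. Ying, G. E. Dullerud, R. Srikant. Global stability of Internet congestion controllers with heterogeneous delays. *IEEE/ACM Trans. Netw.*, 2006.
15. P. Ranjan, R. J. La, E. H. Abed. Global stability conditions for rate control with arbitrary communication delays. *IEEE/ACM Trans. Netw.*, 2006.
16. C. De Persis, E. R. A. Weitenberg, F. Dörfler. A power consensus algorithm for DC microgrids. arXiv:1611.04192, 2016.
17. R. P. O'Shea. An improved frequency time domain stability criterion for autonomous continuous systems. *IEEE Trans. Autom. Control*, 1967.
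18. G. Zames, P. L. Falb. Stability conditions for systems with monotone and slope-restricted nonlinearities. *SIAM J. Control*, 1968.
19. L. Lessard, B. Recht, A. Packard. Analysis and design of optimization algorithms via integral quadratic constraints. *SIAM J. Optim.*, 2016.
20. J. B. van den Berg, J. Jaquette. A proof of Wright's conjecture. *J. Differential Equations*, 2018.
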